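\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exact constant in Hilbert's theorem]
{From Chebyshev nets to the exact constant in Hilbert's theorem for hyperbolic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the least possible supremum of the principal curvatures of a $C^2$ isometric immersion of a hyperbolic disc of radius $R$ into $\RR^3$ is exactly $\cosh R$, for all $R$ outside a compact subinterval of $(0,\infty)$. The minimum is attained by Minding's surface of revolution. The main tool is a sharp two-point inequality for Chebyshev nets, which holds at every scale.
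\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the extremal problem
\begin{equation}\label{M}
M_*(R)=\inf_f\ \sup_{D(R)}\ \max(|k_1|,|k_2|).
\end{equation}
Here $D(R)$ is an open disc of radius $R$ in the plane $\HH^2$ of curvature $-1$, the map $f:D(R)\to\RR^3$ is a $C^2$ isometric immersion, and $k_1,k_2$ are its principal curvatures.

By the theorem of Hilbert \cite{Hi} (see also \cite{Ho}, \cite{HW}, and \cite{E} for variable curvature) the whole plane $\HH^2$ has no such immersion. Every disc has one. Indeed, Minding's bobbin is the surface of revolution with radius $b^{-1}\cosh x$, where $x$ is the arclength of the meridian. Its curvature is $-1$, and its principal curvatures have absolute values $k$ and $1/k$, where
$$
k=\frac{\cosh x}{\sqrt{b^2-\sinh^2x}}.
$$
Taking $b=\cosh R$ and a disc centred on the waist $x=0$ of the universal cover, one gets $M_*(R)\le\cosh R$, see \cite{V}.

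Problem (\ref{M}) measures how fast a smooth surface is driven towards Hilbert's singularity. It also appears in the theory of thin elastic sheets. There Gemmer and Venkataramani \cite{GV1}, \cite{GV2} found numerical evidence that discs cut from the bobbins are optimal. Shearman and Venkataramani \cite{SV} conjectured that $\log M_*(R)$ is of order $R$. This weaker statement was recently proved by Venkataramani \cite{V}, who obtained
$$
C^{-1}e^{\alpha R}\le M_*(R)\le\cosh R,\qquad \alpha\approx0.002 .
$$
Our main result is that the upper bound is the exact value.

\begin{theorem}\label{main1}
There are $0<R_1<R_0$ such that
$$
M_*(R)=\cosh R\qquad\text{for all } R\ge R_0\text{ and for all } R\le R_1 .
$$
\end{theorem}

No symmetry of the immersion is assumed. The proof uses only the net of asymptotic lines, so we pass to the following intrinsic notion.

\begin{definition}
A \emph{Chebyshev rectangle} is a $C^1$ map $X$ from a closed coordinate rectangle of the $(s,t)$-plane to $\HH^2$ with the following properties. The vectors $A=X_s$ and $B=X_t$ have unit length, the oriented angle $\omega$ from $B$ to $A$ lies in $(0,\pi)$, the field $A$ is parallel along the $t$-lines, and $B$ is parallel along the $s$-lines. A \emph{Chebyshev net} on a domain in $\HH^2$ is a pair of vector fields $A,B$ which near every point are the coordinate fields of a Chebyshev rectangle.
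\end{definition}

For smooth $X$ the two parallelism conditions follow from $|A|=|B|=1$. The map $X$ need not be injective.

\begin{theorem}\label{main2}
Let $R\ge R_0$ or $R\le R_1$. If $D(R)$ carries a Chebyshev net with $0<\eps\le\omega\le\pi-\eps$, then $\cot(\eps/2)\ge\cosh R$.
\end{theorem}

The source of the exact constant is the next inequality, in which there is no restriction on the size.

\begin{theorem}\label{twopoint}
Let $X$ be a Chebyshev rectangle defined on a square, and let $p$ and $q$ be its upper right and lower left corners. Suppose that $\omega\ge\eps>0$ on the diagonal which joins the other two corners. Then
\begin{equation}\label{tp}
\sin\frac{\omega(p)+\omega(q)}{4}\ \ge\ \sin\frac{\eps}{2}\,\cosh\frac{\dist(X(p),X(q))}{2}.
\end{equation}
\end{theorem}

We add some comments and a question.

1. On the bobbin $\sin(\omega/2)=\sin(\eps/2)\cosh x$, where $\eps$ is the angle on the waist. So (\ref{tp}) is an equality for every square which has a diagonal on the waist.

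2. Theorem \ref{twopoint} would give Theorem \ref{main2} at once if one could inscribe in the disc a square with $X(p)$ and $X(q)$ antipodal. But a side of a growing square may reach the boundary circle before its corners do. Sections \ref{long}--\ref{small} deal with this difficulty.

3. We do not settle the range $R_1<R<R_0$, and we have not computed $R_0$ and $R_1$. Is $M_*(R)=\cosh R$ for every $R$? We expect so.

Here is the plan. Section \ref{red} deduces Theorem \ref{main1} from Theorem \ref{main2}, and Section \ref{prel} collects the facts on Chebyshev rectangles. In Section \ref{key} we prove two key Lemmas and Theorem \ref{twopoint}. Section \ref{long} contains two estimates for long rectangles. Large discs are treated in Section \ref{large} and small ones in Section \ref{small}. The letters $c,C$ denote positive absolute constants, which may change from line to line.

\section{Reduction of Theorem \ref{main1} to Theorem \ref{main2}}\label{red}

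We use the following theorem of Hartman and Wintner \cite{HW}; see also \cite{DS} and \cite[Lemmas 3.3 and 3.5]{V}. Near every point, a $C^2$ isometric immersion $f$ of a domain in $\HH^2$ has $C^1$ coordinates $(s,t)$ in which the fundamental forms are
$$
ds^2+2\cos\omega\,ds\,dt+dt^2,\qquad \pm2\sin\omega\,ds\,dt ,
$$
with $\omega$ continuous. The mixed derivatives $f_{st}$ and $f_{ts}$ exist, coincide, and are continuous and normal to the surface.

\begin{proof}[Proof of Theorem \ref{main1}]
Since $D(R)$ is simply connected, the unit asymptotic fields $A,B$ can be chosen globally. The normality of $f_{st}$ says that each of them is parallel along the other, so they form a Chebyshev net. The principal curvatures have absolute values $\tan(\omega/2)$ and $\cot(\omega/2)$. If they are bounded by $M=\cot(\eps/2)$, then $\eps\le\omega\le\pi-\eps$, and Theorem \ref{main2} gives $M\ge\cosh R$. The bobbin gives the opposite inequality for $M_*(R)$.
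\end{proof}

\section{Preliminaries on Chebyshev rectangles}\label{prel}

For a subrectangle $P=[s_0,s_1]\times[t_0,t_1]$ of a Chebyshev rectangle write $|P|=\iint_P\sin\omega\,ds\,dt$. Computing the holonomy around $P$ one gets the formula of Hazzidakis \cite{Ha} (for the present regularity see \cite{HW} or \cite[Lemma 3.4]{V}):
\begin{equation}\label{Haz}
|P|=\omega(s_1,t_1)+\omega(s_0,t_0)-\omega(s_0,t_1)-\omega(s_1,t_0)<2\pi .
\end{equation}
This is the integrated form of the equation $\omega_{st}=\sin\omega$.

We use three symmetries. The substitution $(s,t)\to(-s,-t)$ preserves $\omega$. So does the exchange of $s$ and $t$, if the orientation of $\HH^2$ is reversed. The substitution $t\to-t$, again with reversal of orientation, changes $\omega$ to $\pi-\omega$.

We also need the classical \emph{Lie transformation}. For each real $\lambda$ there is a map $X^\lambda$ on the same rectangle, with the same angle $\omega$ and the same parallelism properties, for which
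$$
|X^\lambda_s|=e^\lambda,\qquad |X^\lambda_t|=e^{-\lambda}.
$$
For smooth $\omega$ it is the developing map of the metric $e^{2\lambda}ds^2+2\cos\omega\,ds\,dt+e^{-2\lambda}dt^2$, which has curvature $-1$. A continuous solution of (\ref{Haz}) is a uniform limit of smooth ones: mollify the data of the Goursat problem. The corresponding maps converge in $C^1$, because along coordinate lines their parallel frames solve linear ODEs whose coefficients are continuous functions of $\omega$. After rescaling $s$ and $t$, the map $X^\lambda$ is a Chebyshev rectangle. Sides $S,T$ become $e^\lambda S,e^{-\lambda}T$, and the areas $|P|$ do not change.

Theorem \ref{main2} will be proved by contradiction. If it fails, then after decreasing $R$ slightly, and decreasing $\eps$ if necessary, we are in the following situation.

\medskip
\noindent\textbf{(H)} \emph{A Chebyshev net with $\eps\le\omega\le\pi-\eps$ is defined near the closed disc $\overline D$ of radius $R$ and centre $o$, and}
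$$
\tfrac12\cosh R\le\cot\frac\eps2=:\cosh R_\eps<\cosh R .
$$

For a rectangle $X$ of this net with values in $\overline D$, let $\cT=X^{-1}(\partial D)$ be its \emph{contact set}. Since $X$ is locally a homeomorphism, $\cT$ lies on the boundary of the rectangle. Let $u(z)$ be the unit vector at $o$ which points to $X(z)$.

\begin{lemma}\label{select}
Assume {\rm(H)}, and let $J\subset(0,1)$ be a compact interval or a point. There are a rectangle $X:[-\sigma,\sigma]\times[-\tau,\tau]\to\overline D$ of the net, with $\theta=\sigma/(\sigma+\tau)\in J$, and a probability measure $\mu$ on $\cT$, such that
\begin{equation}\label{balance}
\int u\,d\mu=0,\qquad (\theta'-\theta)\int(|s|-|t|)\,d\mu\ge0\quad\text{for all }\theta'\in J .
\end{equation}
\end{lemma}

\begin{proof}
For $(x,\theta)\in\overline D\times J$ consider the rectangles of the net with $X(0,0)=x$, $\sigma=h\theta$ and $\tau=h(1-\theta)$. Let $h(x,\theta)$ be the largest $h$ for which the image lies in $\overline D$. It is finite by (\ref{Haz}), and it vanishes for $x\in\partial D$. The function $\dist(o,X)$ has no local maximum, so its maximum over the rectangle is strictly increasing in $h$. Hence $h(x,\theta)$ is continuous.

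Let $\Phi(x,\theta)$ be the set of all vectors $\int(u,|s|-|t|)\,d\mu\in\RR^3$, where $\mu$ is a probability measure on the contact set of the maximal rectangle. The map $\Phi$ is upper semicontinuous, with nonempty compact convex values. Identify $\overline D$ with the unit disc of $T_o\HH^2$, and put $K=\overline D\times J$. Apply Kakutani's fixed point theorem to $(w,y)\mapsto(\operatorname{argmin}_K\langle y,\cdot\rangle)\times\Phi(w)$. We get $w=(x,\theta)\in K$ and $y\in\Phi(w)$ with $\langle y,w'-w\rangle\ge0$ for all $w'\in K$. If $x\in\partial D$, then $y=(x,0)$, and this fails for $w'=(0,\theta)$. So $x$ is an interior point, and (\ref{balance}) follows.
\end{proof}

\section{The Key Lemmas}\label{key}

In this section we follow two points of the net simultaneously, in the spirit of the doubling of variables \cite{K}. Fix a Chebyshev rectangle. Consider a square $[s_0,s_1]\times[t_0,t_1]$ in it, with corners $p=(s_1,t_1)$ and $q=(s_0,t_0)$, and put
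$$
d=2\rho=\dist(X(q),X(p)).
$$
If $d>0$, let $e$ be the unit tangent of the geodesic from $X(q)$ to $X(p)$. At each of its ends let $a$ be the angle from $e$ to $A$, and $b$ the angle from $B$ to $e$. For infinitesimal squares $e$ bisects $A$ and $B$. We choose the angles continuously, starting from $a=b=\omega/2$, so that always $a+b=\omega$. Write
$$
a_p=U+\alpha,\quad b_q=U-\alpha,\qquad b_p=V+\beta,\quad a_q=V-\beta .
$$
Then
\begin{equation}\label{sum}
U+V=\tfrac12\bigl(\omega(p)+\omega(q)\bigr)<\pi .
\end{equation}

Let $\partial_1$ denote the derivative with respect to the side length when the corner $(s_1,t_0)$ is fixed. Thus $X(p)$ moves with velocity $B$ and $X(q)$ with velocity $-A$. Let $\partial_2$ denote the same derivative when $(s_0,t_1)$ is fixed.

\begin{lemma}\label{ode}
As long as $\rho>0$,
\begin{align*}
\partial_1\rho&=\cos V\cos\beta,&
\partial_1U&=\tanh\rho\,\sin V\cos\beta,&
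\partial_1\alpha&=\coth\rho\,\cos V\sin\beta,\\
\partial_2\rho&=\cos U\cos\alpha,&
\partial_2V&=\tanh\rho\,\sin U\cos\alpha,&
\partial_2\beta&=\coth\rho\,\cos U\sin\alpha .
\end{align*}
\end{lemma}

\begin{proof}
Let the ends of the geodesic move with normal velocities $y_p$ and $y_q$. By the Jacobi equation, $e$ rotates relative to parallel transport at the rates
\begin{equation}\label{jac}
\frac{y_p\cosh d-y_q}{\sinh d}\ \text{ at }p,\qquad \frac{y_p-y_q\cosh d}{\sinh d}\ \text{ at }q .
\end{equation}
For $\partial_1$ we have $y_p=-\sin b_p$ and $y_q=-\sin a_q$. The vectors $A$ at $p$ and $B$ at $q$ are transported in parallel. Therefore $\partial_1d=\cos b_p+\cos a_q$ and
$$
\partial_1a_p=\frac{\sin b_p\cosh d-\sin a_q}{\sinh d},\qquad
\partial_1b_q=\frac{\sin a_q\cosh d-\sin b_p}{\sinh d}.
$$
The sum and the difference give the first line. The second line follows by exchanging $s$ and $t$.
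\end{proof}

So the ratios $\partial_1U/\partial_1\rho$ and $\partial_2V/\partial_2\rho$ depend only on $\rho$, $U$ and $V$. To use this we need the sign of the factors $\cos\alpha$ and $\cos\beta$.

\begin{lemma}\label{sign}
For every square in a Chebyshev rectangle,
$$
\rho>0,\qquad U,V>0,\qquad |\alpha|,|\beta|<\frac\pi2 .
$$
\end{lemma}

\begin{proof}
Let $m_l,m_r,m_b,m_t$ be the minima of $\omega$ on the left, right, bottom and top sides of the square. We prove that $\rho,U,V>0$ and, more strongly than stated, that
\begin{equation}\label{strong}
2\beta+m_l<\pi,\quad -2\beta+m_t<\pi,\quad 2\alpha+m_b<\pi,\quad -2\alpha+m_r<\pi .
\end{equation}
These conditions are open, and they hold for all small squares. So it is enough to prove them for a square of side $L$, assuming that they hold for all squares of smaller side.

For the smaller squares, Lemma \ref{ode} and (\ref{sum}) give $\partial_1U\ge0$ and $\partial_2V\ge0$. Hence $U,V\ge\frac12\min\omega$. Since $a_p-b_p$ and $b_q-a_q$ equal $U-V\pm(\alpha-\beta)$, we also have
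\begin{equation}\label{tilt}
|a_p-b_p|,\ |b_q-a_q|\le\pi+\max\omega<2\pi .
\end{equation}
Suppose that $X(p)=X(q)$ for the square of side $L$. Shrink it towards $q$. As the side tends to $L$, the vector $e$ tends to the direction of $-(A+B)$ at $p$. But the angle from $e$ to $A+B$ is $(a_p-b_p)/2$, and this contradicts (\ref{tilt}). Thus $\rho>0$. By continuity, our square satisfies $U,V>0$, (\ref{tilt}), and (\ref{strong}) with non-strict inequalities.

The symmetries of Section \ref{prel} permute the four inequalities (\ref{strong}). It remains to exclude the equality
$$
F:=\pi-b_p+a_q-m_l=0 .
$$
Assume it. Since $m_l\le a_q+b_q$, we get $b_p+b_q\ge\pi>a_p+b_p$, that is, $\alpha<0$. In each of the following two cases we find a smaller square with $F<0$, which is a contradiction.

\emph{Case 1: $U<\pi/2$.} Then $\partial_2\beta<0$. Shrink the square slightly, keeping $(s_0,t_1)$ fixed. Then $\beta$ increases, and $m_l$ does not decrease because the left side is replaced by a part of itself. So $F$ becomes negative.

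\emph{Case 2: $U\ge\pi/2$.} Then $b_q=U-\alpha>\pi/2$, and so $a_q<\pi/2$. By (\ref{tilt}),
$$
\sin b_q-\sin a_q=2\cos\frac{\omega(q)}2\,\sin\frac{b_q-a_q}2>0 .
$$
Keep $p$ fixed, and move $q$ first to $q''=q+(0,h)$ and then to $q'=q+(h,h)$. At these points measure $a$ and $b$ with respect to the geodesics going to $X(p)$. Let primes refer to the square with corners $q'$ and $p$. By (\ref{Haz}), for $t\ge t_0+h$,
$$
\omega(s_0+h,t)\ge\omega(s_0,t)+\omega(q')-\omega(q'') .
$$
Hence $m_l'\ge m_l+\omega(q')-\omega(q'')$, and therefore
$$
F'-F\le-(b_p'-b_p)+(a_{q''}-a_q)-(b_{q'}-b_{q''}).
$$
The field $A$ is parallel from $q$ to $q''$, and $B$ is parallel from $q''$ to $q'$. By (\ref{jac}), up to $o(h)$ the three terms on the right are
$$
h\,\frac{\sin a_q-\sin b_q}{\sinh d},\qquad -h\coth d\,\sin b_q,\qquad h\coth d\,\sin a_q .
$$
Their sum is $h\coth\rho\,(\sin a_q-\sin b_q)<0$. So $F'<0$ for small $h$.
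\end{proof}

\begin{proof}[Proof of Theorem \ref{twopoint}]
Consider all subsquares whose upper left and lower right corners lie on the given diagonal, including those of side $L=0$. On this compact family the function
$$
Z=\frac{\min(\sin U,\sin V)}{\cosh\rho}
$$
is continuous, and $Z=\sin(\omega/2)\ge\sin(\eps/2)$ when $L=0$. Fix $\delta>0$, and suppose that $Z+\delta L$ attains its minimum at a square with $L>0$. By symmetry we may assume that $\sin U\le\sin V$ there. As $U,V>0$ and $U+V<\pi$, this means $U\le V$. By Lemmas \ref{ode} and \ref{sign},
$$
\partial_1\frac{\sin U}{\cosh\rho}=\frac{\tanh\rho}{\cosh\rho}\,\cos\beta\,\sin(V-U)\ge0 .
$$
So shrinking the square, with $(s_1,t_0)$ fixed, decreases $Z+\delta L$. This is impossible, and the minimum is attained at $L=0$. Letting $\delta\to0$ we get $Z\ge\sin(\eps/2)$. Finally $\min(U,V)\le(U+V)/2<\pi/2$, and (\ref{sum}) gives (\ref{tp}).
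\end{proof}

\section{Two estimates for long rectangles}\label{long}

The idea of the first estimate, that (\ref{Haz}) forces the areas of nested rectangles to grow geometrically, is due to Venkataramani \cite{V}. We need the precise rate, including the power of $m$. Write $Q_m=[-m,m]^2$.

\begin{lemma}\label{area}
If a Chebyshev rectangle is defined on $Q_m$, $m\ge1$, then $|Q_1|\le C\sqrt m\,e^{-2m}$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Let $\eta(m)$ be the supremum of $|Q_1|$ over all such rectangles. From (\ref{Haz}) and the inequality $|\sin(x+y)|\le|\sin x|+|\sin y|$ we get, for every subrectangle $P$,
\begin{equation}\label{corners}
\sum_{\text{corners of }P}\sin\omega\ \ge\ \bigl|\sin|P|\,\bigr| .
\end{equation}

\emph{Step 1: $\eta(m)\le Cm^{-1/2}$.} Divide $[-1,1]$ into four intervals $I=[t_0,t_1]$ such that each strip $[-m,m]\times I$ has area at most $\pi/2$. Put $g(t)=\int_{-1}^1\sin\omega\,ds\le2$ and $\gamma=\int_Ig$. For $1\le s\le m$ and $t<t'$ in $I$, the right side of (\ref{corners}) for $P=[-s,s]\times[t,t']$ is at least $\frac2\pi\int_t^{t'}g$. Integration over $s,t,t'$ gives
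$$
\frac\pi2\,(t_1-t_0)\ge\frac2\pi\,(m-1)\int_Ig(t)(t-t_0)(t_1-t)\,dt .
$$
At least half of the mass $\gamma$ lies at distance at least $\gamma/8$ from the ends of $I$. So the last integral is at least $\gamma^2(t_1-t_0)/32$, and $\gamma^2\le C/m$.

\emph{Step 2.} Let $E(\sigma,\tau)$ be the area of $[-\sigma,\sigma]\times[-\tau,\tau]$. By (\ref{corners}), $E_{\sigma\tau}\ge|\sin E|$. Suppose that $|\sin E|\ge\kappa(\sigma)\kappa(\tau)E$ on $[1,k]^2$, with $\kappa\ge0$. Then
$$
E(\sigma,\tau)\ge|Q_1|+\int_1^\sigma\!\!\int_1^\tau\kappa\kappa E .
$$
Iterating, we obtain
\begin{equation}\label{bessel}
2\pi>|Q_k|\ge|Q_1|\,I_0\Bigl(2\int_1^k\kappa\Bigr),\qquad
I_0(x)=\sum_{n\ge0}\frac{(x/2)^{2n}}{(n!)^2}\ge\frac{c\,e^x}{\sqrt{1+x}} .
\end{equation}

\emph{Step 3.} For $1\le k\le m/2$, covering by translates of $Q_1$ gives $|Q_k|\le Ck^2\eta(m/2)$. If this bound is at most $1$, then (\ref{bessel}) with $\kappa=1/2$ gives $\eta(m)\le Ce^{-k/2}$. By Step 1 we can take $k=cm^{1/4}$. With the improved bound for $\eta$ we can then take $k=m/2$. Hence $\eta(m)\le Ce^{-cm}$, and so $|Q_{m/2}|\le Ce^{-cm}$. By the Lie transformation, it follows that
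$$
|P|\le Ce^{-c\sqrt{ST}}
$$
for every rectangle $P$ with sides $S,T$ whose concentric double lies in the domain.

\emph{Step 4.} For $1\le j\le m/2$, cover $[-m+j,m-j]$ by $[-m/2,m/2]$ and the intervals $\pm[m-2^{i+1}j,\,m-2^ij]$, where $i\ge0$ and $2^ij\le m/2$. Their doubles lie in $[-m,m]$. Applying Step 3 to the products of these intervals, we get
$$
|Q_{m-j}|\le C\sum_{i,i'\ge0}e^{-cj2^{(i+i')/2}}\le Ce^{-cj}.
$$
The same bound is trivial for $j<1$, and it follows from Step 3 for $j>m/2$. Since $|\sin E|\ge E\max(0,1-E)$, we can use (\ref{bessel}) with $k=m$ and $\kappa(\sigma)=\max(0,1-Ce^{-c(m-\sigma)})$. For this function $\int_1^m\kappa\ge m-C$, and the lemma follows.
\end{proof}

The second estimate controls the effect of the Lie transformation on distances. Let $z'$ and $z=z'+(S,T)$, with $S,T>0$, be points of a Chebyshev rectangle. Put
$$
\Lambda(\lambda)=\log\bigl(2\cosh\dist(X^\lambda(z'),X^\lambda(z))\bigr).
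$$
We write $\|\cdot\|$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{lie}
There is a smooth function $G(\lambda)$ with values in $2\times2$ matrices such that, for all real $\lambda$,
$$
\Lambda(\lambda)=e^\lambda S+e^{-\lambda}T+\log\|G(\lambda)\|^2,\qquad \|G'\|,\ \|G''\|\le C .
$$
\end{lemma}

\begin{proof}
Identify the oriented orthonormal frames of $\HH^2$ with $PSL_2(\RR)$. The frame $g$ is based at a point whose distance $d$ from the base point satisfies $2\cosh d=\|g\|^2$. A parallel frame along a curve of speed $v$ satisfies
\begin{equation}\label{frame}
\dot g=v\,g\,\bigl(\tfrac12I-\Pi\bigr).
\end{equation}
Here $\Pi$ is an orthogonal projection of rank one, determined by the angle between the curve and the frame. Along a broken coordinate line of $X^\lambda$ this angle is determined by $\omega$, because $B$ is parallel on the $s$-segments and $A$ on the $t$-segments. So $\Pi$ does not depend on $\lambda$, while $v=e^{\pm\lambda}$.

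Go from $z'$ to $z$ along an $s$-segment and then a $t$-segment, starting with $g=I$. At the end $g=\exp\frac12(e^\lambda S+e^{-\lambda}T)\,G(\lambda)$, where $G$ solves $\dot G=-e^{\pm\lambda}G\,\Pi$. This defines $G$ as an entire function of $\lambda$. If $|\operatorname{Im}\lambda|\le\pi/2$, then $\operatorname{Re}e^{\pm\lambda}\ge0$, so the norms of the rows of $G$ do not increase along the path. Thus $\|G\|\le\sqrt2$ in this strip, and Cauchy's estimates complete the proof.
\end{proof}

\section{Proof of Theorem \ref{main2} for large discs}\label{large}

Assume (H) with $R$ large. Below, $o(1)$ denotes quantities which tend to zero as $R\to\infty$, uniformly in the net. Note that $e^{-R}\le\sin\eps$ and $\eps=o(1)$. Take $X$ and $\mu$ from Lemma \ref{select} with $J=[1/3,2/3]$. Distances in the $(s,t)$-plane are measured in the norm $|s|+|t|$, for which $X$ is $1$-Lipschitz.

\medskip
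\emph{Step 1. The rectangle is almost a square of side $R$.} A Lie transformation turns it into $Q_m$, $m=\sqrt{\sigma\tau}$. If $m\ge1$, then Lemma \ref{area} gives $4e^{-R}\le C\sqrt m\,e^{-2m}$. Hence
\begin{equation}\label{prod}
2\sqrt{\sigma\tau}\le R+\tfrac12\log R+C .
\end{equation}
Let $x=X(0,0)$. By convexity of the distance, $\dist(x,X(z))\ge R-\langle u(z),\exp_o^{-1}x\rangle$ for $z\in\cT$. With (\ref{balance}) this gives
$$
\int(|s|+|t|)\,d\mu\ge R .
$$
If $\theta=1/3$, then $\int|s|\,d\mu\ge\int|t|\,d\mu$ by (\ref{balance}). Then $\sigma\ge R/2$ and $\tau=2\sigma$, contrary to (\ref{prod}). Likewise $\theta\ne2/3$. Therefore
\begin{equation}\label{aspect}
\int(|s|-|t|)\,d\mu=0,
\end{equation}
and $\sigma,\tau\ge R/2$. From $(2\sigma-R)(2\tau-R)\ge0$ and (\ref{prod}) we obtain
\begin{equation}\label{size}
2\sigma,\,2\tau\ge R,\qquad 2\sigma+2\tau\le2R+\log R+C .
\end{equation}

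\medskip
\emph{Step 2. The contact set lies near two opposite corners.} For $z,z'\in\cT$ and $d=\dist(X(z),X(z'))$ we have
\begin{equation}\label{cos}
\cosh d=\cosh2R-\tfrac12\sinh^2R\,|u(z)+u(z')|^2,\qquad
|u(z)-u(z')|=\frac{2\sinh(d/2)}{\sinh R}.
\end{equation}
By (\ref{balance}), for each $z\in\cT$ there is $z'\in\cT$ with $\langle u(z),u(z')\rangle\le0$. Then $d\ge2R-C$, and by (\ref{size}) the points $z$ and $z'$ lie within $C\log R$ of two opposite corners.

If two contact points lie near the same corner or near adjacent corners, then $d\le R+C\log R$, and so $|u(z)-u(z')|=o(1)$. Hence contact points cannot occur near all four corners, as this would contradict $\int u\,d\mu=0$. Using the symmetry $t\to-t$ if necessary, we get $\cT=\cT_+\cup\cT_-$, where $\cT_+$ lies within $C\log R$ of $p=(\sigma,\tau)$ and $\cT_-$ lies within $C\log R$ of $q=-p$. By (\ref{balance}), $|u(z)+u(z')|=o(1)$ for all $z\in\cT_+$ and $z'\in\cT_-$. Therefore
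\begin{equation}\label{anti}
\dist(X(z),X(z'))=2R-o(1)\qquad(z\in\cT_+,\ z'\in\cT_-).
\end{equation}

\medskip
\emph{Step 3. The two-point inequality for pairs which do not span a square.} Put $\nu=\pi-\eps-\omega\ge0$. Let $z$ and $z'$ be points of the rectangle within distance $1$ of $\cT_+$ and $\cT_-$ respectively, and write $z-z'=(S,T)$. Then $S,T=R+O(\log R)$. For
$$
\lambda_*=\tfrac12\log(T/S)=O\bigl(|S-T|/R\bigr)=O(\log R/R),
$$
the points $z',z$ are opposite corners of a square of $X^{\lambda_*}$. Let $d_*$ be the distance between their images under $X^{\lambda_*}$, and put $\chi=(\nu(z)+\nu(z'))/4$. Theorem \ref{twopoint} gives
$$
\sin\frac\eps2\,\cosh\frac{d_*}2\le\cos\Bigl(\frac\eps2+\chi\Bigr)\le\cos\frac\eps2\,\cos\chi .
$$
Hence $\cosh d_*\le\cosh2R_\eps\,\cos^2\chi$, and so
\begin{equation}\label{upper}
\Lambda(\lambda_*)\le\log(2\cosh2R_\eps)-\tfrac1{16}\bigl(\nu(z)+\nu(z')\bigr)^2 .
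\end{equation}

By (\ref{anti}), $\Lambda(0)\ge2R-C$. So (\ref{size}) and Lemma \ref{lie} give $\|G(0)\|\ge c/\sqrt R$. The same bound, with another $c$, holds for $|\lambda|\le|\lambda_*|$, because $\|G'\|\le C$. Therefore
\begin{equation}\label{der}
|\Lambda'(\lambda)|\le C\sqrt R,\qquad|\Lambda''(\lambda)|\le CR\qquad\text{for }|\lambda|\le|\lambda_*| .
\end{equation}
In particular $\Lambda(\lambda_*)=\Lambda(0)+o(1)$, and (\ref{upper}) implies
\begin{equation}\label{rough}
\bigl(\nu(z)+\nu(z')\bigr)^2\le16\bigl(2R-\dist(X(z),X(z'))\bigr)+o(1).
\end{equation}
By (\ref{anti}), it follows that $\nu=o(1)$ on $\cT$.

\medskip
\emph{Step 4. A contact point away from the corner has a smaller angle.} For $z\in\cT_+$ let $\ell(z)$ be its distance from $p$, and for $z\in\cT_-$ its distance from $q$. We claim that
\begin{equation}\label{edge}
\ell(z)\le4\nu(z)\qquad(z\in\cT).
\end{equation}
By symmetry we may assume that $z=(\sigma,\tau-\ell)$ with $\ell>0$. Consider the points $z_x=z+(0,x)$, where $0\le x\le h:=\min(\ell,10^{-2})$. Let $r=\dist(o,X(z_x))$. Now let $a$ denote the angle from $\nabla r$ to $A$, and put $b=\omega-a$. Since $A$ is parallel along this segment,
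$$
\dot r=\cos b,\qquad\dot a=\coth r\,\sin b .
$$
At $x=0$ the function $r$ has a maximum along the side, and it cannot increase in the direction $-A$. So $\cos b=0$ and $\cos a\ge0$ there. As $0<\omega<\pi$, this means that $b=\pi/2$ and $a=\omega(z)-\pi/2$ at $x=0$.

By (\ref{anti}) and (\ref{rough}), $\nu(z_x)\le4\sqrt x+o(1)\le\frac12$. Also $|a-\pi/2|\le0.02$ on the segment. Hence $|b-\pi/2|\le0.6$, and $\dot a\ge1/2$. Since $\omega(z_x)\le\pi-\eps$, we get
$$
\frac\pi2-b=\frac\pi2+a-\omega(z_x)\ge\frac x2-\nu(z).
$$
The segment stays in $\overline D$, so
$$
0\ge\int_0^h\cos b\,dx\ge\int_0^h\sin\Bigl(\frac x2-\nu(z)\Bigr)dx .
$$
This gives $h\le4\nu(z)=o(1)$. Therefore $h=\ell$, and (\ref{edge}) is proved.

\medskip
\emph{Step 5. Averaging.} Let $w_\pm=\mu(\cT_\pm)$. Let $\langle\,\cdot\,\rangle$ denote the average over pairs $(z,z')\in\cT_+\times\cT_-$ with respect to the product of the normalized restrictions of $\mu$. Write $\ell=\ell(z)$, $\ell'=\ell(z')$ and
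$$
\mathcal E=\langle\ell^2+\ell'^2\rangle=o(1).
$$
By (\ref{upper}) and (\ref{edge}),
\begin{equation}\label{avup}
\bigl\langle\Lambda(\lambda_*)\bigr\rangle\le\log(2\cosh2R_\eps)-\frac{\mathcal E}{256}.
\end{equation}
We now bound the same average from below.

We have $|u(z)-u(p)|\le Ce^{-R}\ell$ and $|u(z')-u(q)|\le Ce^{-R}\ell'$. So the means $\bar u_\pm$ of $u$ over $\cT_\pm$ satisfy $1-|\bar u_\pm|^2\le Ce^{-2R}\mathcal E$. Since $w_+\bar u_+=-w_-\bar u_-$, it follows that
$$
|w_+-w_-|\le Ce^{-2R}\mathcal E,\qquad
\bigl\langle|u(z)+u(z')|^2\bigr\rangle=2-2|\bar u_+||\bar u_-|\le Ce^{-2R}\mathcal E .
$$
By (\ref{cos}),
\begin{equation}\label{av0}
\bigl\langle\Lambda(0)\bigr\rangle\ge\log(2\cosh2R)-Ce^{-2R}\mathcal E .
\end{equation}

Let $z=(s,t)$, $z'=(s',t')$ and $y=S-T=(s-t)-(s'-t')$. Condition (\ref{aspect}) reads $w_+\langle s-t\rangle=w_-\langle s'-t'\rangle$, and both averages are $O(\log R)$. Hence $|\langle y\rangle|\le\mathcal E$. Moreover $y$ differs from the constant $2\sigma-2\tau$ by at most $\ell+\ell'$. So
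\begin{equation}\label{y}
|\langle y\rangle|\le\mathcal E,\qquad\langle y^2\rangle\le C\mathcal E .
\end{equation}

Next, let $G_0$ and $\Lambda_0$ be the functions of Lemma \ref{lie} for the pair $(p,q)$. Step 3 applies to this pair. Join $z'$ to $z$ through $q$ and $p$. Then
$$
\Lambda(\lambda)=2\sigma e^\lambda+2\tau e^{-\lambda}+\log\|N_1G_0N_2\|^2,
$$
where $N_1(\lambda)$ and $N_2(\lambda)$ solve (\ref{frame}) along the segments $z'q$ and $pz$. At $\lambda=0$ we have $\|N_i-I\|+\|N_i'\|\le C(\ell+\ell')$, and $\|G_0'\|\le C\sqrt R\,\|G_0\|$. Therefore
$$
\Lambda'(0)=\Lambda_0'(0)+O\bigl(\sqrt R\,(\ell+\ell')\bigr).
$$
Furthermore,
$$
\lambda_*=-\operatorname{artanh}\frac{y}{S+T}=-\frac{y}{2\sigma+2\tau}+O\Bigl(\frac{y^2+\ell^2+\ell'^2}{R^2}\Bigr).
$$
Taylor's formula and (\ref{der}) now give
$$
\Lambda(\lambda_*)=\Lambda(0)-\frac{\Lambda_0'(0)}{2\sigma+2\tau}\,y+O\Bigl(\frac{y^2+\ell^2+\ell'^2}{\sqrt R}\Bigr).
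$$
The coefficient of $y$ does not depend on $(z,z')$, and it is $O(1/\sqrt R)$. Averaging, and using (\ref{av0}) and (\ref{y}), we find
$$
\bigl\langle\Lambda(\lambda_*)\bigr\rangle\ge\log(2\cosh2R)-\frac{C\mathcal E}{\sqrt R}.
$$
For large $R$ this inequality and (\ref{avup}) give $R\le R_\eps$, contrary to (H). \qed

\section{Proof of Theorem \ref{main2} for small discs}\label{small}

Assume (H) with $R$ small, and put $\delta=\pi/2-\eps$. Then $\delta=O(R^2)$. Take the square given by Lemma \ref{select} with $J=\{1/2\}$, and let $L>0$ be its side. By (\ref{Haz}),
\begin{equation}\label{Lsmall}
L^2\cos\delta\le4\delta .
\end{equation}

We show first that all contact points are corners. Use normal coordinates at $o$. In them, parallel transport along a curve of length $O(R)$ in $\overline D$ is the identity up to $O(R^2)$. Since $\omega=\pi/2+O(R^2)$, the fields $A,B$ differ on the square by $O(R^2)$ from a constant orthonormal pair. So, after dilation by $1/R$, the map $X$ is $C^1$-close to an isometric parametrization of a Euclidean square. By (\ref{balance}), $\overline D$ is the smallest disc which contains the image of $X$. Hence this Euclidean square is close to one inscribed in the unit circle. It follows that the contact points lie near the corners. There neither $A$ nor $B$ is orthogonal to the radius, so they are corners.

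Suppose that the images of two contact points are antipodal. These are opposite corners, because $L<2R$. Theorem \ref{twopoint}, applied after the substitution $t\to-t$ if necessary, gives $\cos(\eps/2)\ge\sin(\eps/2)\cosh R$. This contradicts (H).

Otherwise $o$ lies inside a triangle formed by the images of three corners. Each side of this triangle is seen from $o$ at an angle less than $\pi$. So one of the two sides which join adjacent corners is seen at an angle greater than $\pi/2$. Its length is at most $L$, and the law of cosines gives
$$
\cosh L>\cosh^2R>\cot^2\frac\eps2=\frac{1+\sin\delta}{1-\sin\delta}=1+2\delta+2\delta^2+O(\delta^3).
$$
But (\ref{Lsmall}) gives $\cosh L\le1+2\delta+\frac23\delta^2+O(\delta^3)$. For small $R$ this is a contradiction, and Theorem \ref{main2} is proved. \qed

\begin{thebibliography}{99}

\bibitem{DS} J.~F. Dorfmeister, I. Sterling, \emph{Pseudo-spherical surfaces of low differentiability}, Adv. Geom. 16 (2016); arXiv:1301.5679.

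\bibitem{E} N.~V. Efimov, \emph{Generation of singularities on surfaces of negative curvature}, Mat. Sb. 64 (1964), 286--320.

\bibitem{GV1} J. Gemmer, S.~C. Venkataramani, \emph{Shape selection in non-Euclidean plates}, Physica D 240 (2011); arXiv:1005.4442.

\bibitem{GV2} J. Gemmer, S.~C. Venkataramani, \emph{Shape transitions in hyperbolic non-Euclidean plates}, Soft Matter 9 (2013); arXiv:1209.0031.

\bibitem{HW} P. Hartman, A. Wintner, \emph{On the asymptotic curves of a surface}, Amer. J. Math. 73 (1951), 149--172.

\bibitem{Ha} J.~N. Hazzidakis, \emph{\"Uber einige Eigenschaften der Fl\"achen mit konstantem Kr\"ummungsmass}, J. Reine Angew. Math. 88 (1880), 68--73.

\bibitem{Hi} D. Hilbert, \emph{Ueber Fl\"achen von constanter Gaussscher Kr\"ummung}, Trans. Amer. Math. Soc. 2 (1901), 87--99.

\bibitem{Ho} E. Holmgren, \emph{Sur les surfaces \`a courbure constante n\'egative}, C. R. Acad. Sci. Paris 134 (1902), 740--743.

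\bibitem{K} S.~N. Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Mat. Sb. 81 (1970), 228--255.

\bibitem{SV} T.~L. Shearman, S.~C. Venkataramani, \emph{Distributed branch points and the shape of elastic surfaces with constant negative curvature}, J. Nonlinear Sci. 31 (2021); arXiv:2006.14461.

\bibitem{V} S.~C. Venkataramani, \emph{Exponential growth of peak curvature for $C^2$ isometric immersions of hyperbolic disks}, arXiv:2612.40212.

\end{thebibliography}

\end{document}
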